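\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\nnn}{\mathfrak{n}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
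\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Auslander--Buchsbaum--Serre for toric singularities]{The Auslander--Buchsbaum--Serre theorem\\ for toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize homologically the local rings that are log regular for some log structure, in equal and in mixed characteristic. We deduce that a retract of such a ring is again one.
\end{abstract}

\maketitle

\section{Introduction}

Regularity has two classical homological descriptions, the first due to Auslander, Buchsbaum and Serre \cite{AB,Se} and the second to Andr\'e and Quillen \cite{An,Qu}:
\begin{theorem*}
For a noetherian local ring $(A,\mmm,k)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is regular.
\item[(ii)] Every $A$-module of finite type has a finite free resolution.
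\item[(iii)] The Andr\'e--Quillen homology module $H_2(A,k,k)$ vanishes.
\end{enumerate}
\end{theorem*}

Kato \cite{Ka} introduced log regularity in order to speak of toric singularities without a base field. Conde-Lago and Majadas \cite[\S6]{CM} extended (i) $\Leftrightarrow$ (iii) to his setting by means of Gabber's logarithmic cotangent complex. Further criteria have been given by Takeuchi \cite{Ta} and Lodh \cite{Lo}.

These criteria test a log structure which is given in advance. A ring usually comes without one. So let us say that a noetherian local ring is \emph{toric} if it is log regular for \emph{some} fine and saturated log structure, and ask for a homological characterization of toric rings. Such a result has to produce the monoid and the monomials out of the ring alone.

The answer is obtained by replacing free modules with direct sums of divisorial (that is, rank one reflexive) modules. A \emph{divisorial resolution} is a resolution by finite sums of divisorial modules which remains exact under $\Hom_A(L,-)$ for every divisorial $L$. The divisorial modules of a normal local domain $A$ are the homogeneous components of its Cox ring $R=\bigoplus_{[D]\in\Cl A}A(D)$, which has an augmentation $R\to k$. In general $R$ is not noetherian and $\Cl A$ is not finitely generated. Our main result is Theorem~\ref{main}:

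\begin{theorem*}
Let $(A,\mmm,k)$ be a noetherian normal local domain whose completion is a domain, and let $R$ be its Cox ring. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is toric.
\item[(ii)] Every reflexive $A$-module of finite type has a finite divisorial resolution.
\item[(iii)] $H_2(R,k,k)=0$.
\end{enumerate}
\end{theorem*}

The hypotheses hold for every excellent normal local domain and for every toric ring. There is no condition on the characteristic, on the residue field or on the class group, and no uniform bound is assumed in (ii). If $A$ is factorial, then $R=A$ and we recover the classical theorem.

The main point of the proof is that (iii) forces $R$ to be finitely generated. A homogeneous basis of $H_1(R,k,k)$ then provides the coordinates. As a consequence, the ring determines the monoid up to a free factor, and we can say which divisors lie in the boundary of a log regular structure (Corollary~\ref{monoid}).

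Since (iii) needs no finiteness hypothesis, it can be checked by functoriality. In this way we obtain a descent theorem in which the homomorphisms are not required to respect any log structure (Theorem~\ref{descent} and Corollary~\ref{retract}):

\begin{theorem*}
Let $A\to B\to C$ be local homomorphisms of noetherian local rings. Assume that $B$ is toric, that $C$ is a normal domain flat over $A$, and that $\Cl A\to\Cl C$ is surjective. Then $A$ is toric. In particular, every retract of a toric local ring is toric.
\end{theorem*}

The closest earlier results are the following. The homogeneous coordinates of Section~\ref{TR} are those of Cox \cite{Co}. That a polynomial Cox ring characterizes projective toric varieties goes back to \cite[Corollary 2.10]{HK}. For complex klt singularities, whose Cox rings are finitely generated, the local analogue is discussed in \cite{BM}. Iyama and Nakajima \cite{IN} characterize abelian quotient singularities in characteristic zero by steady splitting noncommutative resolutions. This corresponds to (i) $\Leftrightarrow$ (ii) for a finite class group. Noncommutative resolutions of toric algebras made of divisorial modules are constructed in \cite{SV,FMS}, but their existence does not characterize toric rings (Example~\ref{cA}). Over a field, the invariance of the monoid is due to Demushkin \cite{De}; see also \cite{Gu}. The statement on retracts is a local analogue of a conjecture of Bruns and Gubeladze \cite{BG} on graded retracts of polytopal algebras. The use of $H_2=0$ as a substitute for regularity in non-noetherian rings, and its use for descent, follow \cite{ABM}.

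The paper is organized as follows. Section~\ref{LR} fixes the notation. In Section~\ref{TR} we construct divisorial resolutions over toric rings. Section~\ref{R} contains the main theorem, and Section~\ref{D} the descent theorem.

\section{Log regular rings and Cox rings}\label{LR}

Rings and monoids are commutative, and monoids other than those underlying rings are written additively.

\begin{definition}\label{chart}
Let $(A,\mmm,k)$ be a noetherian local ring and $P$ a finitely generated, integral and saturated monoid without nontrivial units. Let $\alpha\colon P\to(A,\cdot)$ be a homomorphism such that the ideal $I$ generated by $\alpha(P-\{0\})$ is contained in $\mmm$. We call $\alpha$ a \emph{log regular chart} if $A/I$ is regular and $\dim A=\dim A/I+\rk P^\gp$ \cite[Definition 2.1]{Ka}. We call $A$ \emph{toric} if it has a log regular chart.

The chart is \emph{full} if $I=\mmm$. Lifting a regular system of parameters of $A/I$, we can extend any log regular chart to a full one $P\oplus\N^s\to A$, where $s=\dim A/I$.
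\end{definition}

\begin{remark}\label{kato}
Let $p$ be the characteristic of $k$. Let $V$ be a Cohen ring of $k$ if $p>0$, and $V=k$ if $p=0$. If $\alpha$ is a full chart, then by \cite[Theorem 3.2]{Ka} it induces an isomorphism
\[
V[[P]]/(p-h)\cong\hat A ,
\]
where $h$ has no constant term, and $h=0$ if $A$ contains a field. It follows that for a face $P'$ of $P$ the ring $A/\alpha(P-P')A$ is toric, with full chart $P'$. Toric rings are normal \cite[Theorem 4.1]{Ka}. The completion of a toric ring is toric, and so it is a domain.
\end{remark}

In the rest of this section $(A,\mmm,k)$ is a noetherian normal local domain with field of fractions $K$.

\begin{definition}\label{divisors}
Let $\Div A$ be the group of Weil divisors. A prime divisor $D$ has a prime ideal $\ppp_D$ and a valuation $v_D$. For $D\in\Div A\otimes\Q$ put $A(D)=\{f\in K^*\mid\dv f+D\geq0\}\cup\{0\}$. For a subgroup $G\subset\Div A\otimes\Q$ put
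\[
\RR_A(G)=\bigoplus_{D\in G}A(D)\,t^D\subset K[G],\qquad \RR_A=\RR_A(\Div A).
\]
These rings are domains. The \emph{divisor of zeros} of a nonzero homogeneous element $g=ft^D$ is $Z(g)=\dv f+D$. We have $Z(gg')=Z(g)+Z(g')$, and $g$ divides $g'$ if and only if $Z(g)\leq Z(g')$.

A module is \emph{divisorial} if it is isomorphic to $A(D)$ for some $D\in\Div A$. For a nonzero element $g$ of a divisorial module $L$, the divisor $Z(g)$ does not depend on the isomorphism, since its coefficients are the lengths of $L/Ag$ at the primes of height one. Let $|Z(g)|$ be the sum of these coefficients. We denote by $F^jL$ the submodule generated by the elements $g$ with $|Z(g)|\geq j$.
\end{definition}

\begin{definition}\label{cox}
The group $\Lambda\subset\Div A$ of principal divisors is free, so there is a homomorphism $\Lambda\to K^*$, $D\mapsto f_D$, with $\dv f_D=D$. The units $f_D^{-1}t^D$ make $\RR_A$ a $\Z[\Lambda]$-algebra. The \emph{Cox ring} of $A$ is
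\[
R=\RR_A\otimes_{\Z[\Lambda]}\Z ,
\]
graded by $\Cl A$. It may depend on the $f_D$; all our statements hold for any choice. If $D_\chi$ represents the class $\chi$, then
\begin{equation}\label{induced}
\RR_A\cong\Big(\bigoplus_{\chi\in\Cl A}A(D_\chi)\Big)\otimes_\Z\Z[\Lambda]
\end{equation}
as $\Z[\Lambda]$-modules, so that $R_\chi\cong A(D_\chi)$. Hence:
\begin{enumerate}
\item[(C1)] $R_0=A$, the module $R_\chi$ is divisorial of class $\chi$, and multiplication induces isomorphisms $R_{\chi+\chi'}\cong\Hom_A(R_{-\chi},R_{\chi'})$.
\item[(C2)] For nonzero homogeneous elements, $Z(gg')=Z(g)+Z(g')$, and $g$ divides $g'$ if and only if $Z(g)\leq Z(g')$. Every effective divisor is of the form $Z(g)$.
\end{enumerate}
By (C2), $\nnn=\mmm\oplus\bigoplus_{\chi\neq0}R_\chi$ is the ideal generated by the homogeneous non-units, $R/\nnn=k$, and
\begin{equation}\label{filtration}
\nnn^j\cap R_\chi=F^jR_\chi\qquad\text{for all $j$ and $\chi$.}
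\end{equation}
\end{definition}

\begin{definition}\label{resolution}
A \emph{divisorial resolution of length $s$} of an $A$-module $N$ is a complex
\[
0\longrightarrow L_s\longrightarrow\cdots\longrightarrow L_0\longrightarrow N\longrightarrow0
\]
in which each $L_i$ is a finite direct sum of divisorial modules, and which becomes exact after applying $\Hom_A(L,-)$ for every divisorial module $L$.
\end{definition}

\begin{remark}\label{AQ}
We write $H_n(A,B,W)$ for Andr\'e--Quillen homology, and use the following facts from \cite{An}. It commutes with filtered colimits and localization, and it has base change for Tor-independent algebras (4.54) and a Jacobi--Zariski exact sequence (5.1). For an ideal $J$ of a ring $T$ we have $H_1(T,T/J,W)=J/J^2\otimes W$ (6.1). If $g$ is a monic polynomial, then $H_2(T,T[X]/(g),W)=0$ (6.25 and base change). If $T\to l$ is a homomorphism from a regular ring to a field, then $H_n(T,l,l)=0$ for $n\geq2$ (6.26, 7.4).
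\end{remark}

\begin{lemma}\label{big}
$H_2(R,k,k)\cong H_2(\RR_A,k,k)$, where $\RR_A$ acts on $k$ through $R$.
\end{lemma}
\begin{proof}
The quotient of $\RR_A$ by its homogeneous non-units is $k[\Lambda]$. By \eqref{induced}, $\Tor_i^{\Z[\Lambda]}(\RR_A,\Z)=0$ for $i>0$. So $\Tor_i^{\RR_A}(R,k[\Lambda])=\Tor_i^{\Z[\Lambda]}(\Z,k[\Lambda])$, which is $k$ for $i=0$ and zero for $i>0$. Base change gives $H_2(R,k,k)\cong H_2(\RR_A,k[\Lambda],k)$. Since $k[\Lambda]$ is a filtered union of regular rings, $H_n(k[\Lambda],k,k)=0$ for $n\geq2$. The result follows from the Jacobi--Zariski sequence of $\RR_A\to k[\Lambda]\to k$.
\end{proof}

\section{Resolutions over a toric ring}\label{TR}

In this section $(B,\mmm,k)$ is a toric local ring with a full chart $\alpha\colon P\to B$. The primitive linear forms on $P^\gp$ that define the $n$ facets of $P$ give an embedding $P^\gp\subset\Z^n$ with $P=P^\gp\cap\N^n$. Put $\Gamma=\Z^n/P^\gp$, and let $[a]\in\Gamma$ be the class of $a\in\Z^n$. The ring
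\[
S=B\otimes_{\Z[P]}\Z[y_1,\dots,y_n]
\]
is noetherian and graded by $\Gamma$, with $\deg y^a=[a]$ and $S_0=B$. Its homogeneous components are $B$-modules of finite type. The ideal $\qqq=(y_1,\dots,y_n)$ is equal to $\mmm\oplus\bigoplus_{\chi\neq0}S_\chi$.

\begin{proposition}\label{Sreg}
The ring $S$ is a regular domain, and $y_1,\dots,y_n$ is a regular system of parameters of $S_\qqq$. Every proper homogeneous ideal is contained in $\qqq$.
\end{proposition}
\begin{proof}
Each $S/\qqq^j$ is annihilated by $\mmm^j$, so it does not change if we replace $B$ by $\hat B$. By Remark~\ref{kato}, the completion of $S_\qqq$ is $V[[y_1,\dots,y_n]]/(p-h)$. This ring is regular with regular parameters $y_1,\dots,y_n$.

Now consider the coarser grading of $S$ by the free abelian group $\Gamma/\text{torsion}$. Its component $S^0$ of degree zero is finite over $B$. Every $\Gamma$-homogeneous element of $\qqq\cap S^0$ has a power in $\mmm$, so $S^0$ is local with maximal ideal $\qqq\cap S^0$. Hence every proper ideal which is homogeneous for the coarser grading lies in $\qqq$. This applies to the associated primes of $S$, so $S\subset S_\qqq$ is a domain. It also shows that $S$ is regular at all the primes that are homogeneous for this grading. A noetherian $\Z^r$-graded ring with that property is regular \cite[\S1.2]{GW}.
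\end{proof}

For $m\in P^\gp$ we have $y^m=\alpha(m)\in\Frac B$. Thus
\[
S_{[a]}=J_a\,y^a,\qquad\text{where}\quad J_a=\sum_{m\in P^\gp,\ m+a\in\N^n}B\,\alpha(m)\subset\Frac B .
\]

\begin{lemma}\label{colon}
$(J_b:J_a)=J_{b-a}$ for all $a,b\in\Z^n$. Hence $J_a=B(D_a)$ for a homomorphism $\Z^n\to\Div B$, $a\mapsto D_a$.
\end{lemma}
\begin{proof}
For each $i$ there is a monomial of degree $[a]$ not involving $y_i$. Indeed, the $i$-th coordinate maps $P^\gp$ onto $\Z$, so we can change $a$ within its class to have $a_i=0$. We then add a large multiple of an element of $P$ in the relative interior of the $i$-th facet, whose other coordinates are all positive.

The inclusion $J_{b-a}\subset(J_b:J_a)$ is clear. Let $fJ_a\subset J_b$ and put $g=fy^{b-a}$, so that $gS_{[a]}\subset S_{[b]}$. The monomials of degree $[a]$ have no common factor in the factorial ring $S_\qqq$, so $g\in S_\qqq$. As $g$ is a quotient of homogeneous elements, the ideal $\{s\in S\mid sg\in S\}$ is homogeneous. It is not contained in $\qqq$, so it is the unit ideal. Therefore $g\in S_{[b-a]}$, that is, $f\in J_{b-a}$.

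In particular $J_a=(B:J_{-a})$ is divisorial, and $D_b-D_a=D_{b-a}$.
\end{proof}

The description of the class group in the next result is known, see \cite{GR} and \cite[Theorem 5.7]{Is}. Here it comes out of the same argument as the resolutions.

\begin{theorem}\label{syzygy}
The map $[a]\mapsto[D_a]$ is an isomorphism $\Gamma\to\Cl B$, and $S$ has the properties \emph{(C1)} and \emph{(C2)}. We have $n=\dim B+\rk\Cl B$, and every reflexive $B$-module of finite type has a divisorial resolution of length at most $\max(n-2,0)$.
\end{theorem}
\begin{proof}
For a graded $S$-module $M$, multiplication gives natural maps $M_\chi\to\Hom_B(S_{-\chi},M_0)$. By Lemma~\ref{colon} they are bijective if $M$ is free of finite rank, and hence also if $M$ is the kernel of a graded map between such modules.

Let $N$ be reflexive. Dualizing a presentation of its dual, we write $N=\ker(B^u\to B^v)$. Put $M=\ker(S^u\to S^v)$, so that $M_0=N$. By Proposition~\ref{Sreg}, a graded module of finite type vanishes if its localization at $\qqq$ does. Hence $M$ has a minimal graded free resolution, whose length can be computed over $S_\qqq$. Since $M$ is a second syzygy, this length is at most $\max(n-2,0)$. The part of degree zero is a resolution of $N$ by finite sums of modules $S_{\chi'}$. Applying $\Hom_B(S_{-\chi},-)$ to it we obtain the part of degree $\chi$, which is exact.

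The divisor class of a module is additive on exact sequences \cite[VII, \S4.7]{Bo}. Taking $N$ of rank one, we see that $\Gamma\to\Cl B$ is surjective. So every divisorial module is isomorphic to some $S_{-\chi}$, and the resolutions above are divisorial. If $S_\chi\cong B$, then Lemma~\ref{colon} gives a unit of degree $\chi$, and so $\chi=0$. Thus $\Gamma\cong\Cl B$. Properties (C1) and (C2) now follow from $S_{[a]}=B(D_a)y^a$, and $n=\rk P^\gp+\rk\Gamma=\dim B+\rk\Cl B$.
\end{proof}

\section{Regularity}\label{R}

In this section $(A,\mmm,k)$ is a noetherian normal local domain, and $R$ and $\nnn$ are as in Definition~\ref{cox}. We write $R$ as the filtered union of its finitely generated graded $A$-subalgebras $R^\lambda$.

\begin{lemma}\label{divided}
Assume that for each $\lambda$ the map $\Tor_i^{R^\lambda}(k,k)\to\Tor_i^R(k,k)$ is zero for all large $i$. Then $H_2(R,k,k)=0$.
\end{lemma}
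\begin{proof}
We use two facts on a noetherian local ring $(T,k)$. First, $\Tor^T(k,k)$ is an algebra with divided powers $\gamma_e$, functorially in $T$, and it is free as such by the theorem of Gulliksen and Schoeller (\cite[Chapters 1 and 2]{GL}, \cite[\S6.3]{Av2}). Second, $H_2(T,k,k)$ is naturally the quotient of $\Tor_2^T(k,k)$ by the span of the products of elements of degree one (\cite[\S6]{Qu}, \cite[Chapitre XV]{An}).

It follows that if $z\in\Tor_2^T(k,k)$ has nonzero image in $H_2(T,k,k)$, then $\gamma_e(z)\neq0$ for all $e$. Indeed, modulo the ideal generated by the variables of degree one, $z$ is a linear combination $\sum c_iU_i$ of the variables of degree two with some $c_i\neq0$, and the coefficient of $\gamma_e(U_i)$ in $\gamma_e(z)$ is $c_i^e$.

We apply this to the localizations of the rings $R^\lambda$. Any element of $H_2(R,k,k)$ comes from some $z\in\Tor_2^{R^\lambda}(k,k)$. By hypothesis, for some $e>0$ the element $\gamma_e(z)$ goes to zero in $\Tor^R(k,k)$, hence already in $\Tor^{R^\mu}(k,k)$ for some $R^\mu\supset R^\lambda$. Therefore $z$ goes to zero in $H_2(R^\mu,k,k)$.
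\end{proof}

Let $(x_i)_{i\in I}$ be homogeneous elements of $\nnn$ whose classes form a basis of $\nnn/\nnn^2$. The set $I$ may be infinite. For $a\in\N^{(I)}$ put $x^a=\prod x_i^{a_i}$ and $|a|=\sum a_i$. The first part of the next lemma is classical \cite[Chapitre XII]{An}; we give the proof because it also yields the second part.

\begin{lemma}\label{monomials}
Assume $H_2(R,k,k)=0$.
\begin{enumerate}
\item[(i)] The monomials $x^a$ with $|a|=e$ form a basis of $\nnn^e/\nnn^{e+1}$.
\item[(ii)] If $x^a\in(x^{b_1},\dots,x^{b_s})$, then $a-b_i\in\N^{(I)}$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $j\geq2$, put $\bar R=R/\nnn^j$, and let $p$ and $V$ be as in Remark~\ref{kato}. A coefficient map $V\to A/\mmm^j$ and $X_i\mapsto x_i$ define a surjection $V[X_i\mid i\in I]\to\bar R$. Choose a polynomial $h$ without constant term such that $p=h(x)$ in $\bar R$, with $h=0$ if $p=0$. Put $Q=V[X]/(p-h)$ and $\qqq=(X)Q$. Then $Q$ is a polynomial ring over a ring of the same form with finitely many variables, and these variables are a regular system of parameters of the latter ring at the origin. In particular the associated graded ring of $Q$ at $\qqq$ is $k[X]$.

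We show by induction that $Q/\qqq^e\to R/\nnn^e$ is bijective for $2\leq e\leq j$. This is clear for $e=2$. For any ring $T$ with an ideal $J$ such that $T/J=k$, there is a natural Jacobi--Zariski exact sequence
\[
H_2(T,k,k)\longrightarrow H_2(T/J^e,k,k)\overset{\partial_T}{\longrightarrow}J^e/J^{e+1}\overset{0}{\longrightarrow}J/J^2 .
\]
So $\partial_Q$ is surjective and $\partial_R$ is bijective. If $e<j$, then $\partial_{\bar R}$ is identified with $\partial_R$. If moreover $Q/\qqq^e\cong R/\nnn^e$, naturality for $Q\to\bar R$ shows that $\qqq^e/\qqq^{e+1}\to\nnn^e/\nnn^{e+1}$ is bijective. This completes the induction and proves (i).

For (ii) take $j>|a|$. Then $X^a\in(X^{b_1},\dots,X^{b_s})+\qqq^j$ in $Q$. If no $X^{b_i}$ divides $X^a$ as a monomial, then $X^a$ lies in the ideal generated by the $X_i^{a_i+1}$, $i\in I$. This relation involves finitely many variables, and it is impossible for a regular system of parameters.
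\end{proof}

Lemma~\ref{monomials} says nothing about $\bigcap_j\nnn^j$. The next lemma controls this intersection, and it is the only place where we need $\hat A$ to be a domain.

\begin{lemma}\label{izumi}
Assume that $\hat A$ is a domain.
\begin{enumerate}
\item[(i)] There is an integer $c>0$ such that $\mmm^j\subset F^jA$ and $F^{cj}A\subset\mmm^j$ for all $j$.
\item[(ii)] Each $R_\chi$ is generated as an $A$-module by the monomials $x^a$ of degree $\chi$, and $\mmm$ is generated by those of degree zero with $a\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first inclusion is clear, and so is the second if $\dim A\leq1$. Otherwise we use the Izumi--Rees theorem in the following form: if the completion of a noetherian local ring $A$ is a domain, there is a constant $c$ such that
\[
e(A/fA)\leq c\cdot\ord_\mmm(f)\qquad\text{for all }0\neq f\in\mmm ,
\]
where $e$ is the multiplicity. (By \cite{Re1}, the left hand side is a fixed finite linear combination of divisorial valuations of $f$ centred at $\mmm$. By \cite{Re2}, each of these is bounded by a multiple of the order. See also \cite[\S2]{Po}.) As $A$ is formally equidimensional, $\dim A/\ppp_D=\dim A-1$ for every prime divisor $D$. The associativity formula gives
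\[
|\dv f|\leq\sum_Dv_D(f)\,e(A/\ppp_D)=e(A/fA)\leq c\cdot\ord_\mmm(f),
\]
which proves (i).

(ii) Choose $0\neq g\in R_{-\chi}$. Then $gR_\chi$ is an ideal of $A$, and $gF^{cj}R_\chi\subset F^{cj}A\cap gR_\chi\subset\mmm^j\cap gR_\chi$. By the Artin--Rees lemma, $F^jR_\chi\subset\mmm R_\chi$ for large $j$. Also $F^jA\subset\mmm^2$ for large $j$. On the other hand $\nnn=\sum_{a\neq0}Ax^a+\nnn^j$ for every $j$. We take homogeneous components and conclude by \eqref{filtration} and Nakayama's lemma.
\end{proof}

\begin{theorem}\label{main}
Let $(A,\mmm,k)$ be a noetherian normal local domain such that $\hat A$ is a domain, and let $R$ be its Cox ring. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is toric.
\item[(ii)] Every reflexive $A$-module of finite type has a divisorial resolution of finite length.
\item[(iii)] $H_2(R,k,k)=0$.
\item[(iv)] $\Tor_i^R(k,k)=0$ for all large $i$.
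\item[(v)] $R$ is an $A$-algebra of finite type and $R_\nnn$ is regular.
\end{enumerate}
In this case $\dim_k\nnn/\nnn^2=\dim A+\rk\Cl A$, and the optimal bound for the lengths in \emph{(ii)} is $\max(\dim A+\rk\Cl A-2,\,0)$.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem~\ref{syzygy}, (v) $\Rightarrow$ (iv) is clear, and (iv) $\Rightarrow$ (iii) follows from Lemma~\ref{divided}.

(ii) $\Rightarrow$ (iii) Consider the left exact functor $\Phi(N)=\bigoplus_\chi\Hom_A(R_{-\chi},N)$ from $A$-modules to graded $R$-modules. By (C1), the natural map $M\to\Phi(M_0)$ is bijective for every graded free module $M$ of finite rank. In particular $\Phi$ takes divisorial resolutions to free resolutions.

Fix $\lambda$ and put $J=(\nnn\cap R^\lambda)R$. This is a finitely generated homogeneous ideal, so it is the image of a graded map $M\to R$ with $M$ free of finite rank. The kernel of this map is $\Phi(N)$, where $N=\ker(M_0\to A)$. The module $N$ is reflexive, being the kernel of a map of reflexive modules. By (ii), $R/J$ has finite projective dimension over $R$. Since $\Tor_i^{R^\lambda}(k,k)\to\Tor_i^R(k,k)$ factors through $\Tor_i^R(R/J,k)$, Lemma~\ref{divided} applies.

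(iii) $\Rightarrow$ (v) Let $(x_i)_{i\in I}$ be as above and put
\[
P=\Big\{a\in\N^{(I)}\ \Big|\ \sum a_i\deg x_i=0\text{ in }\Cl A\Big\}.
\]
By Lemma~\ref{izumi}.(ii), $R$ is generated over $A$ by the $x_i$, and $\mmm=(x^{b_1},\dots,x^{b_s})$ for some $b_1,\dots,b_s\in P-\{0\}$. If $a\in P-\{0\}$, then $x^a\in\mmm$, and so $a-b_i\in P$ for some $i$ by Lemma~\ref{monomials}.(ii). By induction on $|a|$, the monoid $P$ is generated by $b_1,\dots,b_s$.

Let $i\in I$. As $R_{-\deg x_i}\neq0$, there is a monomial of degree $-\deg x_i$. Hence $i$ belongs to the support of an element of $P$, and so to the support of one of $b_1,\dots,b_s$. Therefore $I$ is finite. Now $R$ is noetherian, and $R_\nnn$ is regular by Lemma~\ref{monomials}.(i).

(iii) $\Rightarrow$ (i) The monoid $P$ just constructed is finitely generated, integral and saturated, and has no nontrivial units. Define $\alpha\colon P\to A$ by $\alpha(a)=x^a$. We have seen that $\alpha(P-\{0\})$ generates $\mmm$. By \eqref{filtration} and Lemma~\ref{monomials}.(i),
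\[
\operatorname{length}(A/F^jA)=\#\{a\in P\mid |a|<j\}.
\]
The right hand side has order of growth $j^{\rk P^\gp}$. By Lemma~\ref{izumi}.(i), the left hand side has order of growth $j^{\dim A}$. So $\dim A=\rk P^\gp$, and $\alpha$ is a full log regular chart.

It remains to prove the last assertions. Let $n=\#I$. The monoid $P$ contains an element all of whose coordinates are positive, so $P^\gp$ is the whole kernel of the surjection $\Z^n\to\Cl A$. Hence $n=\dim A+\rk\Cl A$, and the bound on the lengths is given by Theorem~\ref{syzygy}. If $n\geq2$, the kernel of $(x_1,\dots,x_n)\colon R^n\to R$ has projective dimension at least $n-2$. It is of the form $\Phi(N)$ with $N$ reflexive, so the bound is optimal.
\end{proof}

The \emph{boundary} of a log regular chart $\alpha\colon P\to A$ is the set of prime divisors occurring in $\dv\alpha(m)$ for some $m\in P$. For a prime divisor $E$ choose a homogeneous $x_E\in R$ with $Z(x_E)=E$; it is unique up to a unit.

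\begin{corollary}\label{monoid}
Let $A$ be toric, and let $\chi_1,\dots,\chi_n\in\Cl A$ be the degrees of a homogeneous basis of $\nnn/\nnn^2$.
\begin{enumerate}
\item[(i)] For every full log regular chart $P\to A$ we have $P\cong\{a\in\N^n\mid\sum a_i\chi_i=0\}$. So $A$ determines the monoid of any log regular chart up to a factor $\N^s$.
\item[(ii)] Distinct prime divisors $E_1,\dots,E_r$ belong to the boundary of one log regular chart if and only if $x_{E_1},\dots,x_{E_r}$ are linearly independent in $\nnn/\nnn^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Given a full chart, let $S$, $\qqq$ and $y_i$ be as in Section~\ref{TR}. Both $R$ and $S$ satisfy (C1) and (C2), hence \eqref{filtration}. Choosing isomorphisms of $A$-modules $S_\chi\cong R_\chi$, which preserve divisors of zeros, we obtain a graded isomorphism $\qqq/\qqq^2\cong\nnn/\nnn^2$. So the degrees of the $y_i$ are the $\chi_i$, which proves (i).

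Since $y_i\notin\qqq^2$, the divisor $Z(y_i)$ is prime. Every member of the boundary is one of the $Z(y_i)$, so the condition in (ii) is necessary. Conversely, we can complete $x_{E_1},\dots,x_{E_r}$ to a family $(x_i)$ as in the proof of Theorem~\ref{main}. The boundary of the chart constructed there contains every $Z(x_i)$.
\end{proof}

\begin{example}\label{cA}
Ordinary exactness would not suffice in Definition~\ref{resolution}. Let $A=\mathbb{C}[[u,v,x,y]]/(uv-xy(x+y))$. The endomorphism ring of $A\oplus(u,x)\oplus(u,xy)$ has finite global dimension \cite[\S5]{IW}. So every reflexive module has a finite resolution by sums of these three divisorial modules. However $A$ is not toric. If it were, it would be defined by a binomial in four variables, and the only isolated singularity of that kind is the ordinary double point.
\end{example}

\section{Descent}\label{D}

In this section $A\to C$ is a flat local homomorphism of noetherian normal local domains, and $k$ is the residue field of $A$. Pull-back of divisors is an injective homomorphism $D\mapsto D_C$, compatible with principal divisors, such that $A(D)\otimes_AC=C(D_C)$. The pull-backs of distinct prime divisors have no common component. So we have a canonical homomorphism
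\[
\iota\colon\RR_A\longrightarrow\RR_C(G),\qquad ft^D\longmapsto ft^{D_C},
\]
for every group $G$ with $\Div C\subset G\subset\Div C\otimes\Q$. We will take $G=\frac1e\Div C$ for an integer $e>0$. The plan is to show that $\iota$ induces on $H_2$ a map which is both injective and zero.

\begin{lemma}\label{injective}
Assume that $\Cl A\to\Cl C$ is surjective, and let $R'=\RR_C(\frac1e\Div C)$. Then $\iota\colon\RR_A\to R'$ is faithfully flat, and for every homomorphism from $R'$ to a field $l$ the map
\[
H_2(\RR_A,l,l)\longrightarrow H_2(R',l,l)
\]
is injective.
\end{lemma}
\begin{proof}
Let $G_0\subset\Div C$ be the image of $\Div A$, and put $R''=\RR_A\otimes_AC=\RR_C(G_0)$. It is faithfully flat over $\RR_A$. A theorem of Avramov (\cite{Av1}, \cite[Chapter 4]{MR}) says that $H_2(A,l,l)\to H_2(C,l,l)$ is injective for a flat homomorphism of noetherian rings. Equivalently, $H_2(A,C,l)\to H_2(A,l,l)$ is zero. By base change $H_2(A,C,l)\cong H_2(\RR_A,R'',l)$, so by naturality $H_2(\RR_A,R'',l)\to H_2(\RR_A,l,l)$ is zero too. Hence $H_2(\RR_A,l,l)\to H_2(R'',l,l)$ is injective.

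It remains to show that $R'$ is faithfully flat over $R''$ and that $H_2(R'',R',l)=0$. Consider two ways of enlarging a group $G\subset\Div C\otimes\Q$.
\begin{enumerate}
\item[(a)] We adjoin a principal divisor $\dv f$. The new ring is generated over $\RR_C(G)$ by the unit $u=f^{-1}t^{\dv f}$. It is $\RR_C(G)[X]/(X^d-u^d)$ if $\dv f$ has finite order $d$ modulo $G$, and $\RR_C(G)[X,X^{-1}]$ otherwise.
\item[(b)] We adjoin $\frac1eE$, where $E\in G$ is a prime divisor at which all the elements of $G$ have integral coefficient. Since $C(D+\frac ieE)=C(D)$ for $D\in G$ and $0\leq i<e$, the new ring is $\RR_C(G)[X]/(X^e-t^E)$.
\end{enumerate}
These extensions are faithfully flat with vanishing $H_2$, and both properties are preserved by compositions and filtered colimits. By the hypothesis on class groups, $\Div C$ is a filtered union of groups obtained from $G_0$ by finitely many steps (a). In the same way steps (b) lead from $\Div C$ to $\frac1e\Div C$.
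\end{proof}

A homomorphism from $A$ to a toric ring may contract divisors, and then it need not extend to the Cox rings. The point of the next proof is that the equations of the contracted divisors can be inverted.

\begin{lemma}\label{factor}
Assume that $A\to C$ is a composition of local homomorphisms $A\to B\overset{r}{\to}C$ with $B$ toric. Then, for some $e>0$, the homomorphism $\iota\colon\RR_A\to R'=\RR_C(\frac1e\Div C)$ factors through a filtered union of regular rings.
\end{lemma}
\begin{proof}
Let $\alpha\colon P\to B$ be a full chart. Since $C$ is a domain, $P'=\{m\in P\mid r\alpha(m)\neq0\}$ is a face of $P$. By Remark~\ref{kato} we can replace $B$ by $B/\alpha(P-P')B$, and so assume $P'=P$. Then $r$ extends to $B[\alpha(P)^{-1}]\to\Frac C$. The map $A\to B$ is injective, and we regard it as an inclusion.

\emph{Step 1: a regular ring $S'$.} With the notation of Section~\ref{TR}, put
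\[
S'=\bigoplus_{a\in\Z^n}J_a\,Y^a\subset(\Frac B)[Y_1^{\pm1},\dots,Y_n^{\pm1}].
\]
The map $fY^a\mapsto fy^aW^a$ embeds $S'$ in $S[W_1^{\pm1},\dots,W_n^{\pm1}]$. The latter ring is regular by Proposition~\ref{Sreg}. It is a free $S'$-module, with basis the $W^b$ where $b$ runs over representatives of $\Gamma$. So $S'$ is a noetherian regular domain.

By Lemma~\ref{colon} and Theorem~\ref{syzygy}, $J_a=B(D_a)$ and the classes of the $D_a$ exhaust $\Cl B$. Hence $S'$ satisfies (C2), with $Z(fY^a)=\dv f+D_a$. For each prime divisor $E$ of $B$ choose a homogeneous $w_E\in S'$ with $Z(w_E)=E$. Every nonzero $f\in B$ is then the product of $\prod_Ew_E^{v_E(f)}$ and a unit of $S'$.

\emph{Step 2: a homomorphism $\psi\colon S'\to R'$.} For a prime divisor $F$ of $C$, the linear form $m\mapsto v_F(r\alpha(m))$ on $P^\gp$ is nonnegative on $P$. So it is a nonnegative rational combination of the forms defining the facets, that is, of the coordinates of $\Z^n$. It is zero for all but finitely many $F$. Hence there are $e>0$ and a homomorphism $\delta\colon\Z^n\to\frac1e\Div C$ such that
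\[
\delta(a)\geq0\ \text{ for }a\in\N^n,\qquad\delta(m)=\dv r\alpha(m)\ \text{ for }m\in P^\gp .
\]
Define $\psi(fY^a)=r(f)\,t^{\delta(a)}$. This element lies in $R'$, because $J_a$ is generated by the $\alpha(m)$ with $m+a\in\N^n$, and for these $\dv r\alpha(m)+\delta(a)=\delta(m+a)\geq0$. Thus $\psi$ is a homomorphism of $A$-algebras which preserves homogeneous elements.

\emph{Step 3: the contracted divisors.} Call a prime divisor $E$ of $B$ contracted if $\ppp_E\cap A$ has height at least two. In that case $w_E$ divides every nonzero $f\in\ppp_E\cap A$. So $\psi(w_E)\neq0$ and $Z(\psi(w_E))\leq(\dv f)_C$ for all such $f$. These divisors $(\dv f)_C$ have no common component, and therefore $\psi(w_E)$ is a unit. Thus $\psi$ extends to the regular ring
\[
T=S'[\,w_E^{-1}\mid E\text{ contracted}\,].
\]

\emph{Step 4: the remaining divisors.} If $\ppp_E\cap A=0$, then $v_E$ vanishes on $A-\{0\}$. If $\ppp_E\cap A=\ppp_D$ for a prime divisor $D$ of $A$, then $v_E=e_Ev_D$ on $A-\{0\}$ for some integer $e_E>0$. Let $w^D$ be the product of the $w_E^{e_E}$ over the finitely many $E$ with $\ppp_E\cap A=\ppp_D$, and extend $D\mapsto w^D$ to a homomorphism $\Div A\to(\Frac T)^*$. By Step 1,
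\begin{equation}\label{unit}
f\in T^*\cdot w^{\dv f}\qquad\text{for all }f\in(\Frac A)^* .
\end{equation}
For a prime divisor $D$, the element $w^D$ divides in $S'$ every nonzero $f\in\ppp_D$. As in Step 3, it follows that $\psi(w^D)\neq0$ and $Z(\psi(w^D))\leq D_C$. Applying $\psi$ to \eqref{unit} for one such $f$, we get
\[
\sum_{D'}v_{D'}(f)\,D'_C=\sum_{D'}v_{D'}(f)\,Z(\psi(w^{D'})),
\]
where $D'$ runs over the prime divisors of $A$. So the inequality is an equality, and $\psi(w^D)=u_D\,t^{D_C}$ for a unit $u_D$ of $R'$.

\emph{Step 5: the factorization.} The group algebra $T[\Div A]=\bigoplus_DT\,s^D$ is a filtered union of regular rings. By \eqref{unit}, the formula $\varphi(ft^D)=fw^Ds^D$ defines a homomorphism of $A$-algebras $\varphi\colon\RR_A\to T[\Div A]$. Extend $\psi$ to $T[\Div A]$ by $\psi(s^D)=u_D^{-1}$ for $D$ prime. Then $\psi\varphi$ and $\iota$ agree on the elements $ft^D$ with $f\in A$ and $D\geq0$. Every homogeneous element of $\RR_A$ is a quotient of two of these. Since $R'$ is a domain and $\iota$ is injective, $\psi\varphi=\iota$.
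\end{proof}

\begin{theorem}\label{descent}
Let $A\to B\to C$ be local homomorphisms of noetherian local rings. Assume that $B$ is toric, that $C$ is a normal domain flat over $A$ (so that $A$ is a normal domain too), and that $\Cl A\to\Cl C$ is surjective. Then $A$ is toric.
\end{theorem}
\begin{proof}
The homomorphism $\hat A\to\hat C$ is faithfully flat and factors through the domain $\hat B$, so $\hat A$ is a domain.

Let $R'$ be as in Lemma~\ref{factor}. By faithful flatness there is a homomorphism from $R'$ to a field $l\supset k$ extending the augmentation $\RR_A\to R\to k$. The map $H_2(\RR_A,l,l)\to H_2(R',l,l)$ is injective by Lemma~\ref{injective}, and it is zero by Lemma~\ref{factor} and Remark~\ref{AQ}. Hence $H_2(\RR_A,l,l)=0$. The exact sequence
\[
0=H_3(k,l,l)\longrightarrow H_2(\RR_A,k,k)\otimes_kl\longrightarrow H_2(\RR_A,l,l)
\]
and Lemma~\ref{big} give $H_2(R,k,k)=0$. We conclude by Theorem~\ref{main}.
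\end{proof}

\begin{corollary}\label{retract}
Let $B$ be a toric local ring.
\begin{enumerate}
\item[(i)] If $A\subset B$ is a subring and there is a ring homomorphism $r\colon B\to A$ which is the identity on $A$, then $A$ is a toric local ring.
\item[(ii)] If $A\to B$ is a flat local homomorphism of noetherian local rings and $\Cl A\to\Cl B$ is surjective, then $A$ is toric.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Being a quotient of $B$, the domain $A$ is noetherian and local, and both maps are local. It is normal: if $f/g$ is integral over $A$, then $f=gb$ with $b\in B$, and so $f=g\,r(b)$. Apply Theorem~\ref{descent} with $C=A$. For (ii) take $C=B$.
\end{proof}

For instance, let $X$ and $Y$ be varieties over a field, with rational points $x$ and $y$. If the local ring of $X\times Y$ at $(x,y)$ is toric, then so are the local rings of $X$ at $x$ and of $Y$ at $y$.

\begin{example}
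The hypothesis on class groups cannot be omitted, even for finite homomorphisms with algebraically closed residue field. Let $k$ have characteristic $2$ and let $A$ be the local ring of $k[u,v,x,y]/(uv-x^2-y^3)$ at the origin. The element $u$ is prime and $A[u^{-1}]$ is a localization of $k[u,x,y]$, so $A$ is factorial. It is not regular, so it is not toric by Theorem~\ref{main}. But $B=A[t]/(t^2-y)$ is free over $A$, and it is toric: putting $z=x+t^3$, it is the local ring of $k[u,v,z,t]/(uv-z^2)$ at the origin.
\end{example}

\end{document}
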